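\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{setspace}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Glin}{G_k^{\mathrm{lin}}}

\begin{document}
\title{Security Design beyond Principal Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\onehalfspacing

\begin{abstract}\noindent
Which $k$ securities should be created when markets cannot be completed? In the CARA--normal economy, the classical answer is the first $k$ principal components of the agents' risk exposures. That answer is derived for linear payoffs. This paper determines whether it survives when all payoffs are allowed. If exposures are normally distributed across agents, principal components remain exactly optimal. With finitely many agents, they are generically suboptimal unless they achieve full risk sharing. The optimal gain is then given, up to an explicit additive error, by a Bayesian persuasion problem. With $n$ equally risk-averse agents, $k$ arbitrary securities are worth at most $nk/(k+1)$ linear ones, and this bound is sharp. For independent endowment risks with variance of order $\log n$, I find the exact limiting share of the gains from trade that $k$ securities can deliver. It approaches $k/(k+1)$ as risk grows, whereas the share of principal components is zero.
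\end{abstract}

\section{Introduction}

Households, firms, and countries face many more sources of risk than there are markets. An exchange can maintain only a few liquid contracts, and a program of international risk sharing can rely on only a few indices. Whoever creates these markets must decide what the contracts will pay.

The standard model for this decision has agents with constant absolute risk aversion (CARA) and normally distributed endowments. Its prescription is to compute the covariance matrix of risk exposures across agents and to open markets in the $k$ leading eigenvectors. The derivation, however, assumes that payoffs are jointly normal with endowments. This excludes options, tranches, and all other nonlinear contracts. With mean--variance preferences the restriction is harmless. With CARA expected utility it is not obviously so, because preferences take the mean--variance form only when the restriction is imposed.

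In this paper, I remove the restriction and let the designer choose any $k$ measurable functions of the state. The analysis rests on a link with information design. Draw an agent at random, and consider a signal about that agent that leaves the expectation of her portfolio equal to zero. The gains from trade are at most half the variance of exposures that such a signal leaves unexplained. Bounding the value of all securities therefore amounts to constructing informative signals.

The first result is positive. When exposures are normally distributed across agents, no nonlinear design improves on principal components, however large the risks are (Theorem \ref{thm:normal}). The reason is that $k$ constraints cannot prevent a signal from revealing all but $k$ dimensions of a normal vector.

The conclusion changes with finitely many agents. Principal components are then generically suboptimal (Proposition \ref{prop:generic}), and the signal bound is attained up to an error that does not depend on the size of the risks (Theorem \ref{thm:persuasion}). With $n$ equally risk-averse agents, nonlinear securities can multiply the gains from trade by a factor approaching $n/(k+1)$, and never by more (Theorem \ref{thm:ratio}).

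Finally, I examine independent endowment risks, for which $k$ principal components deliver only the share $k/(n-1)$ of the complete-market gain. A better design divides the agents into $k+1$ pools and lets the pools swap smoothed versions of their largest losses. When the variance is of order $\log n$, this design attains the optimal limiting share, which has a closed form with two thresholds (Theorem \ref{thm:independent}).

\paragraph{Related literature}

\citet{DJ} study the choice of futures contracts with mean--variance traders. The eigenvector solution for a given number of securities is due to \citet{DL} and \citet{AS00,AS01}, and \citet{DR} survey the CARA--normal approach. \citet{AB} and \citet{Simsek} obtain related spectral rules with segmented markets and with heterogeneous beliefs. These papers assume either mean--variance preferences or jointly normal payoffs. \citet{BEK} allow arbitrary payoffs in a transfer between two parties, where the number of securities is not a constraint. To my knowledge, whether the eigenvector rule is optimal among all payoffs has not been determined, and no bound on its loss is known other than the complete-market gain.

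The signals are those of \citet{KG}. Their constraint is a mean version of the privacy constraint of \citet{SY}. \citet{Tamura} solves quadratic persuasion with a normal state by bounding posterior covariances by the prior covariance and solving an eigenvalue problem, a step that I use as well. The idea of observing a vector only in directions that preserve prescribed means, until the remaining covariance has low rank, comes from stochastic localization \citep{Eldan,Klartag,EKZ}. Lemma \ref{lem:normal} implements it by a finite-dimensional maximum principle. The thresholds in Theorem \ref{thm:independent} are of the kind found in the random energy model of \citet{Derrida}. The lower bound there is a standard fractional-moment estimate, and the upper bound uses the fractional Helly theorem of \citet{Kalai}.

\section{Model}

The state is $x\sim N(0,I_d)$. Agent $i$ has utility $-\exp(-c/\tau_i)$ from consumption $c$, where $\tau_i>0$ is her risk tolerance. Her endowment is
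\[
\bar e_i-\tau_i\,\theta_i'x ,
\]
where $\bar e_i$ is a constant and $\theta_i\in\R^d$ is her \textit{exposure}. Any finite collection of jointly normal endowments can be written in this form.

The population may be finite or a continuum. Brackets $\av{\cdot}$ denote the average across agents, weighted by risk tolerance. In a \textit{finite economy} there are $n$ agents with weights $w_i=\tau_i/\sum_j\tau_j$. Assume that $\av{|\theta|^2}<\infty$, and let
\[
\bar\theta=\av{\theta},\qquad C=\av{(\theta-\bar\theta)(\theta-\bar\theta)'}.
\]
Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $C$, followed by zeros. Write $\Lambda_r=\Lambda_r(C)=\lambda_1+\dots+\lambda_r$, and extend $\Lambda_r$ to real $r\ge0$ by linear interpolation.

A designer chooses $k$ securities, $1\le k\le d$, described by a measurable payoff function $f:\R^d\to\R^k$. They are in zero net supply and trade competitively at forward prices $p\in\R^k$. Agent $i$ holds $\tau_iz_i$ units and receives $\tau_iz_i'(f(x)-p)$. A profile of portfolios $z$ is \textit{feasible} if $\av{|z|}<\infty$ and $\av{z}=0$. The designer maximizes the sum of certainty equivalents. Since there are no wealth effects, this is the Pareto criterion with lump-sum transfers.

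\section{Preliminaries}

This section states the designer's problem and recalls its solution for linear payoffs. The derivations are in Appendix \ref{app:derivation}.

\subsection{Equilibrium and the gains from trade}

Let $\E_\mu$ denote expectation under $x\sim N(\mu,I_d)$, and let $\phi$ be the standard normal density on $\R^d$. Trade raises the certainty equivalent of agent $i$ by $\tau_i(g_i-z_i'p)$, where
\begin{equation}\label{eq:g}
g_i=-\log\E_{\theta_i}\bigl[e^{-z_i'f(x)}\bigr].
\end{equation}
Prices cancel in the aggregate. The gain from the securities $f$ and the optimal gain, per unit of aggregate risk tolerance, are therefore%
\footnote{Only profiles for which the negative part of $g$ is integrable are considered. Equilibrium profiles have this property because $g_i\ge z_i'p$.}
\[
G(f)=\sup_{z\text{ feasible}}\av{g},\qquad G_k=\sup_f G(f).
\]

\begin{lemma}\label{lem:basic}
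Every competitive equilibrium attains $G(f)$. The value $G_k$ is unchanged if $f$ is required to be bounded. In a finite economy, every bounded $f$ has a competitive equilibrium.
\end{lemma}

In particular, the gains found below do not depend on unbounded payoffs.

\subsection{The linear benchmark}

Let $\Glin$ be the optimal gain among linear securities $f(x)=Bx$. The classical result \citep{DL,AS00} is
\begin{equation}\label{eq:linear}
\Glin=\tfrac12\Lambda_k .
\end{equation}
It is attained when the rows of $B$ are $k$ leading eigenvectors of $C$. I call these securities the \textit{principal components}.

\subsection{An entropy bound}

Let $f$ be bounded and let $D$ denote relative entropy. Jensen's inequality applied to \eqref{eq:g} gives, for every distribution $Q$ of the state,
\begin{equation}\label{eq:entropy}
g_i\le z_i'\!\int f\,dQ+D\bigl(Q\,\|\,N(\theta_i,I_d)\bigr).
\end{equation}
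The function $F(\mu)=\E_\mu[f]$ is bounded and continuous. The choice $Q=N(\mu,I_d)$ gives
\begin{equation}\label{eq:shift}
g_i\le z_i'F(\mu)+\tfrac12|\theta_i-\mu|^2\qquad\text{for all }\mu\in\R^d .
\end{equation}
When \eqref{eq:shift} is averaged over a group of agents whose portfolios net to zero, the securities drop out. Taking the whole population and $\mu=\bar\theta$ shows that $G_k\le\frac12\tr C$, which is the complete-market gain. Sharper bounds come from more homogeneous groups.

\section{General results}

This section compares $G_k$ with $\Glin$. All proofs are in Appendix \ref{app:proofs}.

\subsection{Normally distributed exposures}

The first result identifies economies in which the restriction to linear payoffs costs nothing.

\begin{theorem}\label{thm:normal}
Suppose that the weighted distribution of exposures across agents is normal. Then $G_k=\frac12\Lambda_k$. That is, principal components are optimal among all $k$ securities.
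\end{theorem}

To see why, suppose that an observer holds a normal belief about the exposure of a random agent. A slightly informative normal signal in a given direction moves the observer's expectation of the agent's portfolio. Preventing this movement imposes $k$ linear conditions on the direction. The observer can thus keep learning, with the expected portfolio fixed at zero, until the posterior covariance has rank at most $k$. Since the posterior covariance is bounded by $C$, its trace is then at most $\Lambda_k$. Averaging \eqref{eq:shift} under the posterior gives the bound.

\subsection{Finitely many agents}

With finitely many agents, the first-order condition for the payoffs almost never holds at a linear design.

\begin{proposition}\label{prop:generic}
Consider a finite economy, and let $P$ be the orthogonal projection onto $k$ leading eigenvectors of $C$. If $G_k=\Glin$, then
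\begin{equation}\label{eq:foc}
\sum_{i:\,(I-P)\theta_i=y}w_i\,P(\theta_i-\bar\theta)=0\qquad\text{for every }y\in\R^d.
\end{equation}
Consequently, if $k<\min\{d,n-1\}$, then $G_k>\Glin$ for Lebesgue-almost every $(\theta_1,\dots,\theta_n)$.
\end{proposition}

Condition \eqref{eq:foc} requires trades to net out among agents with the same unhedged exposure. Otherwise, buyers and sellers value some states differently after trade, and the designer can adjust the payoffs in those states. If $k\ge\min\{d,n-1\}$, then $C$ has rank at most $k$ and principal components already achieve the complete-market gain.

\subsection{A persuasion problem}

The size of the improvement is governed by a problem of information design. In a finite economy, a \textit{signal} about the identity of a random agent is a finitely supported distribution $\pi$ of posteriors $q=(q_1,\dots,q_n)$ with mean $w$. It is \textit{neutral} for $z$ if $\sum_iq_iz_i=0$ for every $q$ in its support. Define
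\[
\theta_q=\sum_iq_i\theta_i,\qquad V(q)=\sum_iq_i|\theta_i-\theta_q|^2,
\]
and
\begin{equation}\label{eq:M}
M(z)=\min_{\pi\text{ neutral for }z}\ \sum_q\pi_qV(q),\qquad M_k=\sup_{z\text{ feasible}}M(z).
\end{equation}
The inner problem reduces to a linear program and does not involve the securities.

\begin{theorem}\label{thm:persuasion}
In every finite economy,
\[
\tfrac12M_k-(k+1)\log n\ \le\ G_k\ \le\ \tfrac12M_k .
\]
\end{theorem}

The proof of the lower bound builds the securities from the dual solution of the linear program. Because the error term does not depend on the exposures, it is negligible when risks are large. The next proposition describes both extremes.

\begin{proposition}\label{prop:limits}
In a finite economy, let $G_k(s)$ be the optimal gain when all exposures are multiplied by $s>0$. Then
\[
\lim_{s\to0}\frac{G_k(s)}{s^2}=\frac{\Lambda_k}{2},\qquad
\lim_{s\to\infty}\frac{G_k(s)}{s^2}=\frac{M_k}{2}.
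\]
\end{proposition}

For example, let $k=1$, and let three equally weighted agents have the unit vectors of $\R^3$ as exposures. Then $\tr C=2/3$ and $\Lambda_1=1/3$. Up to order, sign, and scale, a nonzero feasible profile is $z=(a,1-a,-1)$ with $a\in[0,1]$. The best neutral signal pairs the seller with one buyer at a time, which gives
\[
M(z)=\frac23\left(\frac{a}{1+a}+\frac{1-a}{2-a}\right).
\]
The maximum is $4/9$, at $a=1/2$. One security thus delivers a half of the complete-market gain for small risks and two thirds for large risks.

\subsection{The value of nonlinear payoffs}

The following bound holds for risks of any size.

\begin{theorem}\label{thm:ratio}
Suppose that there are $n\ge k+1$ agents with equal risk tolerance. Then
\[
G_k\ \le\ \tfrac12\Lambda_{nk/(k+1)}\ \le\ \frac{n}{k+1}\,\Glin .
\]
If $k+1$ divides $n$, the supremum of $G_k/\Glin$ over such economies equals $n/(k+1)$.
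\end{theorem}

A neutral signal can always narrow the agent's identity down to $k+1$ candidates. The variance that remains is a quadratic form in the Laplacian of the graph that links agents who are pooled together. The theorem follows from bounds on the trace and the largest eigenvalue of this Laplacian. The economies that make the bound sharp are the subject of the next section.

\section{Optimal securities for independent risks}

Suppose that $n$ agents have equal risk tolerance and independent, identically distributed endowments. Thus $d=n$ and $\theta_i=se_i$, where $e_i$ is the $i$th unit vector. Here $x_i$ is the standardized loss of agent $i$, and $s$ is the standard deviation of her endowment divided by her risk tolerance. The matrix $C$ has $n-1$ eigenvalues equal to $s^2/n$. The complete-market gain is $s^2(n-1)/(2n)$, and $\Glin=ks^2/(2n)$ for $k\le n-1$.

\subsection{Pool securities}

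Let $n=(k+1)m$, and divide the agents into pools $0,1,\dots,k$ of size $m$. Define
\[
S_a(x)=\frac1m\sum_{i\in\text{pool }a}e^{sx_i-s^2/2},\qquad
f_a^*(x)=\log S_a(x)-\log S_0(x)\quad(a=1,\dots,k).
\]
Up to a constant, $\log S_a$ is a smoothed maximum of the losses $sx_i$ in pool $a$.

\begin{proposition}\label{prop:pool}
Let $\beta=1/(k+1)$. The securities $f^*$ have an equilibrium with zero prices in which each member of pool $a$ receives $\log S_a-\beta\sum_{b=0}^k\log S_b$ per unit of risk tolerance. Moreover,
\begin{equation}\label{eq:pool}
G(f^*)=-(k+1)\log\E_0\bigl[S_0^{\beta}\bigr]\ \ge\ \max_{\beta\le r\le1}\,(1-r)\left(\frac{s^2}{2}-\frac{\log m}{r}\right).
\end{equation}
For fixed $s$ and $k$,
\begin{equation}\label{eq:fixed}
\liminf_{m\to\infty}\ \frac{G(f^*)}{\Glin}\ \ge\ \frac{e^{s^2}-1}{s^2}.
\end{equation}
\end{proposition}

A linear index of a large pool hardly responds to the loss of one member. The pool index responds almost fully when that loss is very large, and these are the states that matter most to her. Different members need the index in different states, so one contract can insure all of them. By \eqref{eq:fixed}, the improvement is substantial even at moderate risk. The factor is about $1.7$ at $s=1$ and $13.4$ at $s=2$.

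\subsection{Characterization for large populations}

The next result finds the share of the complete-market gain that the best $k$ securities can deliver in a large population.

\begin{theorem}\label{thm:independent}
Fix $k$ and $\kappa>0$, and let $s^2=2\kappa\log n$. Then
\[
\lim_{n\to\infty}\frac{G_k}{s^2/2}=
\begin{cases}
0&\text{if }\kappa\le1,\\[2pt]
\bigl(1-\kappa^{-1/2}\bigr)^2&\text{if }1\le\kappa\le(k+1)^2,\\[4pt]
\dfrac{k}{k+1}-\dfrac{k}{\kappa}&\text{if }\kappa\ge(k+1)^2 .
\end{cases}
\]
Pool securities attain this limit.
\end{theorem}

Agent $i$ is concerned mainly with states in which $x_i$ is near $s$, while the largest loss of the other agents is typically near $\sqrt{2\log n}$. When $\kappa\le1$, her loss does not stand out, and no fixed number of securities delivers a positive share. In the middle range, the share is positive and does not depend on $k$. In particular, for $\kappa\le4$ a single security attains the same limiting share as any fixed number. A further market raises the share only when $\kappa>(k+1)^2$.

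\section{Extensions}

\subsection{Approximately normal populations}

Theorem \ref{thm:normal} is stable under changes in the distribution of exposures.

\begin{proposition}\label{prop:robust}
Suppose that the exposure $\theta$ of a randomly drawn agent can be coupled with a normal vector $\xi$ with covariance $\widetilde C$ so that $\E|\theta-\xi|^2\le\delta^2$. Then
\[
\sqrt{2G_k}\ \le\ \sqrt{\Lambda_k(\widetilde C)}+\delta .
\]
\end{proposition}

If $n$ equally weighted exposures are sampled independently from a fixed normal distribution, one can take $\delta\to0$ almost surely as $n\to\infty$. The improvement in Proposition \ref{prop:generic} then vanishes. This argument does not apply to independent risks, where the number of risk factors grows with the population.

\subsection{Lotteries and heterogeneous beliefs}

The matrix $C$ may be singular, so the state may include coordinates to which nobody is exposed. The general results therefore cover securities that depend on lotteries. They also cover disagreement about the mean of the state. If agent $i$ believes that $x\sim N(b_i,I_d)$, then \eqref{eq:g} holds with $\theta_i+b_i$ in place of $\theta_i$, provided that her certainty equivalent is computed under her own belief.

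\section{Conclusion}

This paper examined security design in the CARA--normal economy without the restriction to linear payoffs. Normality of the risks does not justify the eigenvector rule, but normality of the exposures across agents does. With $n$ equally risk-averse agents, the rule can lose a factor of $n/(k+1)$ and no more.

For a given finite economy with risks of intermediate size, the results provide bounds and not a closed form for the optimal payoffs. I also do not know whether the factor in \eqref{eq:fixed} is the largest that any design can achieve for fixed $s$.

\appendix
\section*{Appendix}

\section{Derivation}\label{app:derivation}

\subsection{Certainty equivalents and linear securities}

Since $e^{\theta'x}\phi(x)=e^{|\theta|^2/2}\phi(x-\theta)$, the expected utility of agent $i$ is
\[
-\exp\bigl(-\bar e_i/\tau_i+|\theta_i|^2/2+z_i'p\bigr)\,\E_{\theta_i}\bigl[e^{-z_i'f}\bigr].
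\]
Comparison with $z_i=0$ gives \eqref{eq:g}.

If $f=Bx$ and $y_i=B'z_i$, then $g_i=y_i'\theta_i-|y_i|^2/2$. Feasibility gives $\av{g}=\av{y'(\theta-\bar\theta)-|y|^2/2}$. This is maximized by $y_i=P(\theta_i-\bar\theta)$, where $P$ projects onto the row space of $B$. The maximum is $\frac12\tr(PC)$, and maximizing over projections of rank at most $k$ gives \eqref{eq:linear}.

\subsection{Equilibrium}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
In equilibrium, each $z_i$ maximizes $g_i-z_i'p$. Averaging shows that no feasible profile has a larger $\av{g}$.

Next, fix $f$ and $z$, and replace $f$ by $f\mathbf 1\{|f|\le N\}$. The new value of $g_i$ is at least
\[
-\log\bigl(e^{-g_i}+\E_{\theta_i}\mathbf 1\{|f|>N\}\bigr).
\]
This expression increases to $g_i$ as $N\to\infty$ and is at least $\min\{g_i,0\}-\log2$. Monotone convergence proves the second claim.

Finally, let the economy be finite and $f$ bounded. Subtracting a constant from $f$, assume that $\E_0f=0$. Discarding redundant securities, assume that no nonzero combination of them vanishes almost everywhere. Then every nonzero combination is negative on a set of positive measure. Hence each $g_i$ is a smooth concave function of $z_i$ that tends to $-\infty$ as $|z_i|\to\infty$, and $\av{g}$ has a feasible maximizer. There the gradients of all $g_i$ equal a common vector $p$, which is an equilibrium price by concavity.
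\end{proof}

\section{Proofs}\label{app:proofs}

By Lemma \ref{lem:basic}, upper bounds on $G_k$ need only be proved for bounded $f$. Theorem \ref{thm:normal} and Proposition \ref{prop:robust} rest on the following inequality.

\begin{lemma}\label{lem:normal}
Let $\xi\sim N(\mu_0,C)$, let $F:\R^d\to\R^k$ be bounded, and let $\zeta:\R^d\to\R^k$ satisfy $\E|\zeta(\xi)|<\infty$ and $\E\zeta(\xi)=0$. Then
\[
\E\inf_{\mu\in\R^d}\bigl\{\zeta(\xi)'F(\mu)+|\xi-\mu|^2\bigr\}\le\Lambda_k(C).
\]
\end{lemma}

\begin{proof}
Let $K=\sup|F|$ and $c(y,z)=\inf_\mu\{z'F(\mu)+|y-\mu|^2\}$. Then $|c(y,z)|\le K|z|$, and $c$ is $K$-Lipschitz in $z$. It is jointly continuous because $c(y,z)-|y|^2$ is finite and concave. I will show that for every smooth, compactly supported $\zeta$, of any mean, and every $N>0$,
\begin{equation}\label{eq:penalty}
\E\,c(\xi,\zeta(\xi))\le\Lambda_k(C)+N|\E\zeta(\xi)|^2+\frac{K^2}{4N}.
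\end{equation}
The lemma follows by approximating $\zeta$ in $L^1$ and then letting $N\to\infty$.

For $\mu\in\R^d$ and $0\preceq\Sigma\preceq C$, let $\eta\sim N(\mu,\Sigma)$ and define
\[
U(\mu,\Sigma)=\E\,c(\eta,\zeta(\eta)),\qquad Z(\mu,\Sigma)=\E\,\zeta(\eta).
\]
Both functions are bounded and continuous, and the second derivatives of $Z$ in $\mu$ are uniformly bounded. For $\varepsilon>0$, the function
\[
\Psi=U-N|Z|^2-\varepsilon|\mu|^2-2\varepsilon\tr\Sigma
\]
therefore attains its maximum, say at $(\mu,\Sigma)$.

Suppose that $\Sigma$ has rank greater than $k$. Its range then contains a vector $v\ne0$ in the kernel of the $k\times d$ Jacobian $\partial_\mu Z(\mu,\Sigma)$. Let $\gamma$ be a standard normal scalar, and put
\[
\mu_t=\mu+\sqrt t\,\gamma v,\qquad\Sigma_t=\Sigma-tvv' .
\]
For small $t>0$, $0\preceq\Sigma_t\preceq C$. The mixture of $N(\mu_t,\Sigma_t)$ over $\gamma$ is $N(\mu,\Sigma)$, so
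\[
\E\,U(\mu_t,\Sigma_t)=U(\mu,\Sigma),\qquad\E\,Z(\mu_t,\Sigma_t)=Z(\mu,\Sigma).
\]
The second identity holds with any point in place of $\mu$. Taylor's formula then gives $Z(\cdot,\Sigma_t)-Z(\cdot,\Sigma)=O(t)$ uniformly. By the choice of $v$, also $Z(\mu_t,\Sigma)-Z(\mu,\Sigma)=O(t\gamma^2)$. Hence
\[
\E|Z(\mu_t,\Sigma_t)|^2-|Z(\mu,\Sigma)|^2=\E|Z(\mu_t,\Sigma_t)-Z(\mu,\Sigma)|^2=O(t^2).
\]
Since $\E|\mu_t|^2=|\mu|^2+t|v|^2$ and $\tr\Sigma_t=\tr\Sigma-t|v|^2$,
\[
\E\,\Psi(\mu_t,\Sigma_t)=\Psi(\mu,\Sigma)+\varepsilon t|v|^2+O(t^2),
\]
which contradicts maximality.

Thus $\Sigma$ has rank at most $k$, and $\Sigma\preceq C$ implies $\tr\Sigma\le\Lambda_k(C)$. Using the point $\mu$ in the infimum that defines $c$ gives $U\le Z'F(\mu)+\tr\Sigma$ at the maximizer. Therefore
\[
\Psi(\mu_0,C)\le\Psi(\mu,\Sigma)\le\Lambda_k(C)+K|Z|-N|Z|^2\le\Lambda_k(C)+\frac{K^2}{4N}.
\]
Letting $\varepsilon\to0$ proves \eqref{eq:penalty}.
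\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal} and Proposition \ref{prop:robust}]
Fix a bounded $f$ and a feasible $z$. Regard $(\theta,z,g)$ as the characteristics of a random agent, defined jointly with $\xi$. By \eqref{eq:shift}, for all $a>0$ and all $\mu$,
\[
2g\le2z'F(\mu)+(1+a)|\xi-\mu|^2+(1+a^{-1})|\theta-\xi|^2 .
\]
Take conditional expectations given $\xi$, and then the infimum over rational $\mu$. This equals the infimum over all $\mu$ because $F$ is continuous. Lemma \ref{lem:normal}, applied to $\zeta(\xi)=\E[z\mid\xi]$ and $2F/(1+a)$, yields
\[
2\av{g}\le(1+a)\Lambda_k(\widetilde C)+(1+a^{-1})\delta^2 .
\]
Taking the infimum over $a$ proves the proposition. The theorem is the case $\xi=\theta$, together with \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Write $P=B'B$ with $BB'=I_k$. The gain $\Glin$ is attained by $f=Bx$ and $z_i=B(\theta_i-\bar\theta)$. Keep $z$ fixed and replace $f$ by $Bx+th(x)$, with $h$ bounded. The derivative of $g_i$ at $t=0$ is $z_i'\E_{\mu_i}[h]$, where $\mu_i=\theta_i-B'z_i=P\bar\theta+(I-P)\theta_i$. If $G_k=\Glin$, the derivative of $\av{g}$ vanishes for every $h$, so
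\[
\sum_iw_iz_i\,\phi(x-\mu_i)=0\qquad\text{for all }x.
\]
Distinct translates of $\phi$ are linearly independent, which gives \eqref{eq:foc}.

Now let $k<\min\{d,n-1\}$. If the vectors $(I-P)\theta_i$ are distinct, then \eqref{eq:foc} forces $\Lambda_k=0$. All exposures are then equal, a contradiction. It remains to show that these vectors are distinct almost everywhere.

Fix $i\ne j$ and let $v=\theta_i-\theta_j$. If $(I-P)v=0$, then $v,Cv,\dots,C^kv$ lie in the range of $P$, so their Gram determinant vanishes. This determinant is a polynomial in the exposures, and it suffices to find one profile at which it is nonzero. Take $n$ distinct points that affinely span $\R^{k+1}\subseteq\R^d$, and transform them linearly so that their covariance on this subspace is the identity. Rotate them so that the first $k+1$ coordinates of $v$ are nonzero, and multiply these coordinates by $1,\dots,k+1$. Then $C$ is diagonal, with distinct entries on this subspace, and $v,\dots,C^kv$ are independent by the Vandermonde formula.
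\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:persuasion}]
Fix a feasible $z$. Let $\mathcal E$ be the set of vertices of the polytope
\[
\Bigl\{q\ge0:\ \sum_iq_i=1,\ \sum_iq_iz_i=0\Bigr\},
\]
which contains $w$. A vertex has at most $k+1$ positive entries and is determined by its support. Hence $|\mathcal E|\le n^{k+1}$. Since $V$ is concave, splitting posteriors into vertices does not raise the objective in \eqref{eq:M}. Therefore
\begin{equation}\label{eq:LP}
M(z)=\min\Bigl\{\sum_{q\in\mathcal E}\pi_qV(q):\ \pi\ge0,\ \sum_{q\in\mathcal E}\pi_qq=w\Bigr\}.
\end{equation}

\textit{Upper bound.} For $q\in\mathcal E$, average \eqref{eq:shift} under $q$ with $\mu=\theta_q$. This gives $\sum_iq_ig_i\le V(q)/2$. Averaging under an optimal $\pi$ gives $\av{g}\le M(z)/2$.

\textit{Lower bound.} By duality in \eqref{eq:LP}, there is $c\in\R^n$ with $w'c=M(z)/2$ and $q'c\le V(q)/2$ for all $q\in\mathcal E$. Put
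\[
\rho(x)=\sum_{q\in\mathcal E}\phi(x-\theta_q),\qquad a_i(x)=c_i+\log\phi(x-\theta_i)-\log\rho(x).
\]
The identity $\sum_iq_i\log\phi(x-\theta_i)=\log\phi(x-\theta_q)-V(q)/2$ shows that $\sum_iq_ia_i(x)\le0$ for $q\in\mathcal E$. The same then holds for every $q\ge0$ with $\sum_iq_iz_i=0$. By Farkas' lemma, the system
\[
z_i'y\ge a_i(x),\qquad i=1,\dots,n,
\]
has a solution $y\in\R^k$. Let $f(x)$ be the solution of least norm. It is piecewise linear in $a(x)$ and hence measurable. Then
\[
\E_{\theta_i}\bigl[e^{-z_i'f}\bigr]\le\int\phi(x-\theta_i)e^{-a_i(x)}dx=e^{-c_i}|\mathcal E| ,
\]
so $\av{g}\ge M(z)/2-(k+1)\log n$. Taking the supremum over $z$ in both bounds completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limits}]
The second limit follows from Theorem \ref{thm:persuasion}, since $M_k$ is homogeneous of degree two in the exposures. For the first, \eqref{eq:linear} gives $G_k(s)\ge s^2\Lambda_k/2$, so only an upper bound is needed.

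A common translation of the exposures can be absorbed into $f$, so assume that $\bar\theta=0$. Given a feasible $z$, regress $\theta$ on $z$ across agents: $\theta_i=Az_i+r_i$, with $\av{rz'}=0$. Then $C=A\av{zz'}A'+\av{rr'}$. The first matrix has rank at most $k$, so $\av{|Az|^2}\le\Lambda_k$. Also $|r_i|^2\le\tr C/w_i$, a bound that does not depend on $z$.

For small $s$, let $Q_i$ be the probability distribution with density
\[
\phi(x)\bigl(1+s\,r_i'x\,\mathbf 1\{|x|\le s^{-1/2}\}\bigr).
\]
Because $\av{z}=0$ and $\av{rz'}=0$, the sum $\sum_iw_iz_i'\int f\,dQ_i$ is zero. Expanding $(1+u)\log(1+u)$ at $u=0$ gives, uniformly in $z$,
\begin{align*}
D\bigl(Q_i\|N(s\theta_i,I_d)\bigr)
&=D\bigl(Q_i\|N(0,I_d)\bigr)-s\theta_i'\!\int x\,dQ_i+\tfrac12s^2|\theta_i|^2\\
&=\tfrac12s^2|r_i|^2-s^2\theta_i'r_i+\tfrac12s^2|\theta_i|^2+o(s^2)
=\tfrac12s^2|Az_i|^2+o(s^2).
\end{align*}
Averaging \eqref{eq:entropy} yields $G_k(s)\le s^2\Lambda_k/2+o(s^2)$.
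\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
Fix a feasible $z$, let $\pi$ solve \eqref{eq:LP}, and define
\[
L=\sum_q\pi_q\bigl(\operatorname{diag}(q)-qq'\bigr).
\]
This is the Laplacian of the graph with edge weights $\sum_q\pi_qq_iq_j$, so $L\succeq0$. Since $\sum_q\pi_q\operatorname{diag}(q)=I_n/n$, it also satisfies $nL\preceq I_n$. Each $q$ has at most $k+1$ positive entries, so $|q|^2\ge1/(k+1)$ and $\tr(nL)\le nk/(k+1)$.

Let $\Theta$ be the matrix with rows $(\theta_i-\bar\theta)'$. Then $M(z)=\tr(nL\cdot\Theta\Theta'/n)$, and $\Theta\Theta'/n$ has eigenvalues $\lambda_1,\dots,\lambda_n$. In a basis of its eigenvectors, $M(z)=\sum_jt_j\lambda_j$ with $0\le t_j\le1$ and $\sum_jt_j\le nk/(k+1)$. Hence $M(z)\le\Lambda_{nk/(k+1)}$, and Theorem \ref{thm:persuasion} gives the first inequality. The second holds because $\Lambda_r$ is concave in $r$ and $\Lambda_0=0$.

For sharpness, take independent risks and $r=\beta$ in \eqref{eq:pool}, which is proved next. This gives $G_k\ge ks^2/(2(k+1))-k\log m$. Divide by $\Glin=ks^2/(2n)$ and let $s\to\infty$.
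\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pool}]
Give each member of pool $a$ the portfolio $e_a-\beta\mathbf 1_k\in\R^k$, with $e_0=0$. This profile is feasible and has the stated payoffs. For $i$ in pool $a$,
\[
e^{-g_i}=\E_0\Bigl[e^{sx_i-s^2/2}\,S_a^{-1}\prod_{b=0}^kS_b^\beta\Bigr]
=\E_0\Bigl[\prod_{b=0}^kS_b^\beta\Bigr]=\bigl(\E_0S_0^\beta\bigr)^{k+1}.
\]
The second equality holds because, by symmetry within the pool, the first factor can be replaced by its pool average $S_a$. Since $f^*$ is Lipschitz, $g_i$ can be differentiated under the expectation. By the same replacement, its gradient in $z_i$ is proportional to $\E_0[f^*\prod_bS_b^\beta]$, which is zero by symmetry across pools. The profile is therefore an equilibrium at zero prices, and the equality in \eqref{eq:pool} follows.

For $\beta\le r\le1$, monotonicity of moments and subadditivity of $y\mapsto y^r$ give
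\[
\bigl(\E_0S_0^\beta\bigr)^{1/\beta}\le\bigl(\E_0S_0^r\bigr)^{1/r}\le\bigl(m^{1-r}e^{-r(1-r)s^2/2}\bigr)^{1/r}.
\]
This proves the inequality in \eqref{eq:pool}.

For \eqref{eq:fixed}, note that $S_0$ is an average of $m$ independent, identically distributed variables with mean one and variance $v=e^{s^2}-1$. The variable $m[1+\beta(S_0-1)-S_0^\beta]$ is nonnegative. By the central limit theorem, it converges in distribution to $\beta(1-\beta)v\gamma^2/2$, with $\gamma$ standard normal. Fatou's lemma gives $\liminf m(1-\E_0S_0^\beta)\ge\beta(1-\beta)v/2$. Since $-\log y\ge1-y$, it follows that $\liminf nG(f^*)\ge kv/2$, while $n\Glin=ks^2/2$.
\end{proof}

The last proof uses the fractional Helly theorem.

\begin{lemma}[\citealp{Kalai}]\label{lem:helly}
Let $H_1,\dots,H_n$ be convex sets in $\R^k$, with $n\ge k+1$. If at least a fraction $1-\varepsilon$ of the subfamilies of size $k+1$ have a common point, then some point belongs to at least $(1-\varepsilon^{1/(k+1)})n$ of the sets.
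\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:independent}]
Let $\ell=\log n$, and let $r$ be the point of $[1/(k+1),1]$ closest to $\kappa^{-1/2}$. In each of the three cases, the claimed limit equals both
\begin{equation}\label{eq:twoforms}
(1-r)\Bigl(1-\frac1{\kappa r}\Bigr)\qquad\text{and}\qquad(1-r)^2+k\Bigl(r^2-\frac1\kappa\Bigr)_+ .
\end{equation}

\textit{Lower bound.} Leave at most $k$ agents out of the market so that the rest form equal pools. Then \eqref{eq:pool} gives the first expression in \eqref{eq:twoforms}.

\textit{Upper bound.} Put $u=rs$, $\omega=\ell^{2/3}$, and
\[
h=\tfrac12(s-u)^2+k\bigl(\tfrac12u^2-\ell\bigr)_+ .
\]
By the second expression in \eqref{eq:twoforms}, it suffices to prove that $\av{g}\le h+o(\ell)$ uniformly over bounded $f$ and feasible $z$. All constants and error terms below depend only on $k$ and $\kappa$. Define
\[
Y_i(x)=g_i-z_i'f(x)+sx_i-s^2/2 .
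\]
By \eqref{eq:g}, $\E_0e^{Y_i}=1$.

Draw a uniformly random set $T$ of $k+1$ agents and an independent $\gamma\sim N(0,I_n)$. Let $x=\gamma+u\sum_{l\in T}e_l$ and $b_l=e^{ux_l-u^2/2}$. Given $T$, the density of $x$ with respect to $N(0,I_n)$ is $R_T=\prod_{l\in T}b_l$. Given only that $j\in T$, the density is
\begin{equation}\label{eq:Rj}
R_j=b_j\binom{n-1}{k}^{-1}\sum_{J\not\ni j,\ |J|=k}\ \prod_{l\in J}b_l\ \le\ b_j\left(\frac{\sum_lb_l}{n-k}\right)^{k}.
\end{equation}
I claim that the following events all hold with probability $1-o(1)$:
\begin{enumerate}
\item[(a)] $|\gamma_l|\le2\sqrt\ell$ for all $l$, and $|\gamma_l|\le\ell^{1/6}$ for $l\in T$;
\item[(b)] $\log\sum_lb_l\le\max\{\ell,u^2/2\}+O(\omega)$;
\item[(c)] $Y_j\le\log R_j+\omega$ for all $j\in T$;
\item[(d)] $Y_i\le\log R_T+2\ell$ for all $i$.
\end{enumerate}
Event (a) follows from normal tail bounds. Under (a), each $b_l$ with $l\in T$ equals $e^{u^2/2+O(\omega)}$. For the other terms in (b), let $u_0=\sqrt{2\ell}$. If $u\le u_0$, their sum has mean at most $n$, and Markov's inequality applies. If $u>u_0$, Markov's inequality gives $\sum_le^{u_0\gamma_l}\le e^{u_0^2+\omega}$ with probability at least $1-e^{-\omega}$, and then
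\[
\sum_{l\notin T}b_l\le e^{-u^2/2}\Bigl(\sum_le^{u_0\gamma_l}\Bigr)^{u/u_0}\le e^{uu_0-u^2/2+O(\omega)}\le e^{u^2/2+O(\omega)} .
\]
This proves (b). Next, $\E[e^{Y_j}/R_j\mid j\in T]=1$, so (c) fails with probability at most $(k+1)e^{-\omega}$. Likewise $\E[e^{Y_i}/R_T\mid T]=1$, so (d) fails with probability at most $1/n$.

Suppose that (a)--(d) hold. For $j\in T$, (a)--(c) and \eqref{eq:Rj} give
\[
g_j-z_j'f(x)=Y_j-sx_j+\tfrac12s^2\le\tfrac12u^2+k\bigl(\tfrac12u^2-\ell\bigr)_+-su+\tfrac12s^2+O(\omega)=h+O(\omega).
\]
For every $i$, (a) and (d) give $g_i-z_i'f(x)\le O(\ell)$. Hence, for a suitable constant $A$, the point $f(x)$ belongs to
\[
H_j=\bigl\{p\in\R^k:\ g_j-z_j'p\le h+A\omega,\ \text{ and }\ g_i-z_i'p\le A\ell\text{ for all }i\bigr\}
\]
for every $j\in T$. The sets $H_1,\dots,H_n$ are convex and nonrandom. Thus a fraction $1-o(1)$ of their subfamilies of size $k+1$ have a common point. By Lemma \ref{lem:helly}, some $p$ belongs to $(1-o(1))n$ of them. Since $\av{z}=0$ and $h\ge0$,
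\[
\av{g}=\av{g-z'p}\le h+A\omega+o(1)\cdot A\ell=h+o(\ell),
\]
as required.
\end{proof}

\end{document}
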